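# The Connection Problem for Rational Diagonals: Exact Monodromy and Effective Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotics of a D-finite sequence depend on connection coefficients, which can be approximated to any precision but are hard to test for zero. We give a zero test for diagonals of rational functions, and hence for multiple binomial sums, whose minimal recurrence is completely reducible (for instance, irreducible). For every such sequence we compute the exponential growth and the dominant singularities. When these singularities are non-resonant we also compute dominant asymptotics. There is no restriction on the number of variables, the singular variety, or the critical points. For irreducible self-dual differential equations, the leading constant at a simple branch point is shown to be a computable algebraic multiple of a half-integer power of π. The proofs use Hodge theory and no transcendence theory.

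## 1. Introduction

> *It has been written that the shortest and best way between two truths of the real domain often passes through the imaginary one.*
> Jacques Hadamard, *The Psychology of Invention in the Mathematical Field*

A linear recurrence with polynomial coefficients and finitely many initial terms determine a sequence, but do not readily reveal how fast it grows. The generating function satisfies a linear differential equation, and near each singular point it is a combination of explicit local solutions. The *connection problem* asks for the coefficients of this combination. Even the exponential growth of the sequence depends on which of them vanish.

This question can hide difficult number theory. Apéry's recurrence has rational solutions $a_k,b_k$ with $b_k/a_k\to\zeta(3)$. The statement that $b_k-ca_k$ grows exponentially for every rational $c$ is equivalent to the irrationality of $\zeta(3)$.

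Melczer [18, Chapter 12] asks whether asymptotics are decidable for *rational diagonals*
$$(\Delta F)(t)=\sum_k f_{k,\dots,k}\,t^k,\qquad F(\mathbf z)=\frac{G(\mathbf z)}{H(\mathbf z)}=\sum_{\mathbf i} f_{\mathbf i}\,\mathbf z^{\mathbf i},$$
and whether Christol's conjecture could carry an answer over to D-finite counting sequences. We address both questions for completely reducible recurrences. In this setting, the arithmetic difficulty of the example above disappears for solutions which are diagonals.

### Previous Work

The algorithms of Melczer and Salvy [18, 19] use analytic combinatorics in several variables, and require a smooth singular variety and minimal critical points. DeVries, van der Hoeven and Pemantle [11] remove minimality in two variables. Baryshnikov, Melczer and Pemantle [1] decompose the Cauchy integral into critical point contributions when there are no stationary points at infinity. In [2] they identify the integer coefficients of such a decomposition by certified numerics in an example.

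Topology alone gives an upper bound on growth, since the integral of a particular form over a non-zero cycle may vanish. For instance, if $F_1$ and $F_2$ are unrelated rational functions with the same diagonal, then their critical points have no effect on $\Delta(F_1-F_2+F_3)$. Kenison et al. [16] reduce related questions on second order recurrences to zero tests for periods. Sertöz, Ouaknine and Worrell [24] give such a test for one-dimensional periods.

The description of a diagonal as an integral over a vanishing cycle, and its link with lowest weights, go back to Deligne [9] and Christol [7]. Harder and Kramer-Miller [14] use Hodge theory to bound from below the number of variables needed to represent a diagonal. Van Enckevort and van Straten [12] find rational monodromy experimentally for Calabi–Yau equations.

### Original Contributions

A recurrence or differential operator is *completely reducible* if it is a least common left multiple of irreducible operators.

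Let $V$ be the solution space of the minimal differential operator of $f$, and let $V_s^{\rm hol}$ be the subspace of solutions holomorphic at $s\neq0$. We call $s$ *non-resonant* if the local monodromy has simple eigenvalues on $V/V_s^{\rm hol}$, and *simple* if this quotient has dimension at most one. For example, suppose $1/s$ is a simple characteristic root of a recurrence for the coefficients of $f$. Then $f$ satisfies a differential equation whose leading coefficient has a simple zero at $s$, so $s$ is simple by Perron's theorem.

**Theorem 1.** *There is an algorithm with the following specification. Its input is a rational function $F$, with algebraic coefficients and analytic at the origin, whose diagonal sequence $(a_k)$ has a completely reducible minimal recurrence.*

1. *It decides whether $(a_k)$ is eventually zero. If not, it returns the dominant singularities of $\Delta F$, and hence the algebraic number $\limsup|a_k|^{1/k}$.*
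2. *If all dominant singularities $s$ are non-resonant, it returns rational numbers $\alpha_s$ and, to any precision, **non-zero** constants $C_s$ such that*
$$a_k=\sum_s s^{-k}k^{\alpha_s}\,\big(C_s+o(1)\big).\tag{1}$$

Theorem 1 applies to multiple binomial sums, which can be converted into diagonals [5]. Its hypothesis holds generically when $\deg G<\deg H$ (Proposition 13). It rests on the following structure theorem.

**Theorem 2.** *Suppose the minimal differential operator of $f=\Delta F$ is completely reducible. Then $V$ has a basis in which all monodromy matrices **and the coordinates of $f$** are algebraic. These matrices and coordinates can be computed from $F$.*

We call the operator *self-dual* if $V$ has a non-zero monodromy invariant bilinear form. For such operators the constants can be found exactly.

**Theorem 3.** *Suppose the minimal differential operator of $f=\Delta F$ is irreducible and self-dual. Let $w$ be the highest power of $\log t$ in its solutions at the origin. If a dominant singularity $s$ is simple and is a branch point of $f$, then its contribution to (1) has constant*
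$$C_s=\beta_s\,\pi^{-(w+1)/2},$$
*where $\beta_s$ is a non-zero algebraic number computable from $F$.*

The factors $\pi^{-1}$ and $\pi^{-3/2}$ in the asymptotics of the two Apéry sequences correspond to $w=1$ and $w=2$.

Christol [7] conjectured that every globally bounded D-finite series is a diagonal. Under this conjecture, a representation of such a series can be found by enumerating rational functions and testing equality of D-finite series. This gives the following consequence.

**Corollary 4.** *If Christol's conjecture holds, then Theorem 1 applies to every P-recursive integer sequence of at most exponential growth whose minimal recurrence is completely reducible, with a recurrence and initial terms as input.*

We do not settle Melczer's question for arbitrary diagonals. The remaining obstruction is described in Section 8.

### Organization

Section 2 collects background. Theorems 2, 1 and 3 are proved in Sections 3, 4 and 5. Section 6 gives an explicit tolerance for numerical zero tests, and Section 7 proves genericity.

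## 2. Background

### Diagonals and Operators

Let $\mathbb K=\overline{\mathbb Q}\subset\mathbb C$ and $\theta=t\,d/dt$. We take $n\geq2$ variables and put $m=n-1$ and $\phi=z_1\cdots z_n$. We allow $F=G/H$ with $G\in\mathbb K[\mathbf z^{\pm1}]$, $H\in\mathbb K[\mathbf z]$ and $H(\mathbf 0)\ne0$, so that $\Delta F\in\mathbb K((t))$. Since
$$t^{\pm1}\Delta F=\Delta(\phi^{\pm1}F),\qquad \theta\Delta F=\Delta(z_1\,\partial F/\partial z_1),$$
diagonals form a module over $\mathcal D=\mathbb K[t,t^{-1}]\langle\theta\rangle$.

The minimal operator of a diagonal is computable [17, 6]. It is Fuchsian with rational exponents. Consequently $V$ is spanned by the analytic continuations of the diagonal, and the operator is completely reducible exactly when $V$ is a semisimple monodromy representation.

We use standard algorithms for:

- testing equality and rationality of D-finite series, and finding local and rational solutions of differential equations;
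- testing complete reducibility [25];
- certified numerical analytic continuation [20];
- resolution of singularities [4];
- triangulating semialgebraic sets, which yields their homology and the maps induced by inclusions [3].

### Hodge Theory

Let $U$ be the complement of a finite set in $\mathbb C^*$. By a *variation* we mean an admissible variation of rational mixed Hodge structure on $U$. We write $W$ for its weight filtration and use the same letter for a variation and its fibre at a base point. The monodromy $T_0$ around $0$ is quasi-unipotent, and $\nu$ denotes the logarithm of its unipotent part.

We need the following results of Deligne [8], Steenbrink and Zucker [26], Kashiwara [15] and Saito [23].

**(H1)** Variations form an abelian category closed under tensor products and duals. Pure variations have semisimple monodromy.

**(H2)** The monodromy invariants of a variation form a constant subvariation. Dually, the coinvariants form a constant quotient.

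**(H3)** Taking the limit mixed Hodge structure at $0$ is an exact tensor functor which is the identity on constant variations. Its weight filtration $M$ is preserved by $T_0$, and $\nu M_j\subset M_{j-2}$. For a pure variation of weight $w$, it is the monodromy filtration of $\nu$ centred at $w$.

**(H4)** Let $\phi:X\to U$ be an algebraic map which is a locally trivial fibration. Then the groups $H^q_c(\phi^{-1}(t),\mathbb Q)$ form variations, with non-negative weights. The Leray spectral sequence with compact supports respects mixed Hodge structures. So does the boundary map $E^{T_0}\to H^1_c(U,E)$ for a variation $E$, where the source carries the limit structure.

**(H5)** Let $X$ be smooth of dimension $n$, with a simple normal crossing compactification. A *corner* is a point where $n$ boundary components $u_j=0$ meet, and its *corner torus* is $\{|u_1|=\dots=|u_n|=\eta\}$ for small $\eta$. The group $H^n_c(X,\mathbb Q)$ has non-negative weights. Its weight zero part has type $(0,0)$, and corresponds under Poincaré duality to the span of the corner tori in $H_n(X,\mathbb Q)$.

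Morphisms of mixed Hodge structures are strict for the weight filtration. In particular, each $M_j$ is an exact functor.

## 3. The Monodromy of a Diagonal

We show that every linear relation among the branches of a diagonal follows from relations among explicit Laurent series with algebraic coefficients.

### Step 1: Fibre the Cauchy Integral

Compactify $\{\mathbf z\in(\mathbb C^*)^n:H(\mathbf z)\neq0\}$ with simple normal crossing boundary, so that $\phi$ extends to a morphism to $\mathbb P^1$. Let $\Sigma\subset\mathbb K^*$ be the set of finite non-zero critical values of $\phi$ on the compactification and on its boundary strata. Put
$$U=\mathbb C^*\setminus\Sigma,\qquad X=\{\mathbf z:H(\mathbf z)\neq0,\ \phi(\mathbf z)\in U\}.$$
Then $\phi:X\to U$ is a locally trivial fibration whose fibres $X_t$ are smooth and affine of dimension $m$.

Choose a rational $\varepsilon>0$ such that $H$ has no zero on the closed polydisk of radius $\varepsilon$ and $t_0=\varepsilon^n$ is smaller than $|s|$ for all $s\in\Sigma$. Let $\Pi=\pi_1(U,t_0)$, and let $\mathcal H$ be the variation with fibres
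$$H^m_c(X_t,\mathbb Q)\cong H_m(X_t,\mathbb Q).$$

Write $\Omega=F\,dz_1\cdots dz_n/\phi=(d\phi/\phi)\wedge\omega$. For $\delta\in\mathcal H_{\mathbb C}$, with parallel transport $\delta_t$, define the germ
$$\Phi(\delta)(t)=(2\pi i)^{-m}\int_{\delta_t}\omega .$$
The map $\Phi$ carries monodromy to analytic continuation.

If $T_0\delta=\delta$, then moving $\delta$ around $|t|=t_0$ sweeps out a class $\tau\delta\in H_n(X)$. It is well defined by the Wang sequence, because $H_n(X_{t_0})=0$. In this case
$$[t^k]\,\Phi(\delta)=(2\pi i)^{-n}\int_{\tau\delta}\phi^{-k}\,\Omega.\tag{2}$$
Let $\gamma$ be the class of $\{|z_1|=\dots=|z_n|=\varepsilon\}\cap X_{t_0}$. Then $\tau\gamma$ is the Cauchy torus, so $\Phi(\gamma)=f:=\Delta F$.

Define
$$Z=\{\delta\in\mathcal H^{T_0}:\ \tau\delta\text{ is a combination of corner tori of }X\}.$$

**Lemma 5.**

1. *We have $M_{-1}\mathcal H=0$ and $Z=(M_0\mathcal H)^{T_0}$. This space has type $(0,0)$ and contains $\gamma$.*
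2. *One can compute the $\Pi$-module $\mathcal H$, the vector $\gamma$, and the subspace $Z$. For $\delta\in Z$, the Laurent coefficients of $\Phi(\delta)$ are computable algebraic numbers.*

*Proof.* (1) Since $H^q_c(X_t)=0$ for $q<m$, the Leray spectral sequence gives $H^n_c(X)=H^1_c(U,\mathcal H)$. Up to sign, $\tau$ is the component at $0$ of the second map in the exact sequence
$$\mathcal H^\Pi\longrightarrow\bigoplus_{s\in\Sigma\cup\{0,\infty\}}\mathcal H^{T_s}\longrightarrow H^1_c(U,\mathcal H).$$
A global section which vanishes near $\infty$ is zero, so $\tau$ is injective. By (H4), (H5) and strictness, $Z=(M_0\mathcal H)^{T_0}$ has type $(0,0)$, and $(M_{-1}\mathcal H)^{T_0}=0$.

The same argument applies after a base change $t=u^e$ making $T_0$ unipotent, which does not alter $M$. A unipotent operator on a non-zero space has a non-zero fixed vector. Hence $M_{-1}\mathcal H=0$.

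Near the origin of $\mathbb C^n$, the variety $X$ is the complement of the coordinate hyperplanes. The origin is therefore a corner of some compactification, so $\gamma\in Z$.

(2) Take a graph in $U$ which carries $\Pi$ and contains the circle $|t|=t_0$. Triangulate a compactification of $X$ compatibly with its boundary, the preimages of the edges and vertices, the cycle $\gamma$, and the corner tori. Admissible radii for these tori are found by real quantifier elimination. The monodromy, the map $\tau$ and the space $Z$ then follow by linear algebra.

Finally, $(2\pi i)^{-n}$ times the integral of $\phi^{-k}\Omega$ over a corner torus is the coefficient of $du_1\cdots du_n/(u_1\cdots u_n)$ in its expansion at the corner. This is a computable algebraic number, and (2) completes the proof. ∎

### Step 2: Describe the Module Generated by the Torus

Let $N$ be the smallest subvariation of $\mathcal H$ containing $\gamma$. Let $R$ be its radical as a $\mathbb Q[\Pi]$-module, so that $E=N/R$ is its largest semisimple quotient. Put $B=\operatorname{End}_\Pi(E)$, and write $\bar\gamma$ and $\bar Z$ for the images of $\gamma$ and $Z\cap N$ in $E$.

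**Proposition 6.** *We have $N=\mathbb Q[\Pi]\gamma$. The quotient $E$ is a variation, and $B$ is pure of weight zero. Furthermore, $\bar Z=(M_0E)^{T_0}$ and $B\bar Z\subset\bar Z$.*

*Proof.* By (H2), $J=\operatorname{Hom}_\Pi(N,\operatorname{Gr}^WN)$ is a constant variation. The module $\operatorname{Gr}^WN$ is semisimple and contains a copy of every simple quotient of $N$. Thus $R$ is the kernel of the morphism of variations $N\to\operatorname{Hom}(J,\operatorname{Gr}^WN)$, and $E$ is a variation. By minimality of $N$, no proper subvariation of $E$ contains $\bar\gamma$.

Again by (H2), $B$ is a constant variation. Since $\bar\gamma$ has type $(0,0)$ in the limit, $b\mapsto b\bar\gamma$ is a morphism from $B$ to the limit structure on $E$. Its kernel $I$ is a mixed Hodge substructure of $B$. The kernel of $E\to\operatorname{Hom}(I,E)$ is then a subvariation containing $\bar\gamma$, so it equals $E$. Hence
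$$b\bar\gamma=0\quad\Longrightarrow\quad b=0.\tag{3}$$

Apply (3) to a projection whose kernel is $\mathbb Q[\Pi]\bar\gamma$. This shows that $\bar\gamma$ generates $E$. By Nakayama's lemma, $\gamma$ generates $N$.

Next, $(W_{-1}B)\bar\gamma\subset M_{-1}E=0$, so (3) gives $W_{-1}B=0$. The algebra $B$ is semisimple and acts faithfully on $E$, so the pairing $\operatorname{tr}_E(bb')$ is non-degenerate. This pairing is a morphism of mixed Hodge structures, so the weights of $B$ are symmetric about zero. Thus $B$ is pure of weight zero.

It follows that $B$ preserves $M_0E$. As $B$ commutes with $T_0$, it also preserves $(M_0E)^{T_0}$. The map $M_0N\to M_0E$ is surjective. Moreover $T_0$ has finite order on $M_0N$, because $\nu M_0N\subset M_{-2}N=0$. The map is therefore surjective on $T_0$-invariants, which says that $\bar Z=(M_0E)^{T_0}$. ∎

### Step 3: Find All Relations Among the Branches

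*Proof of Theorem 2.* By Proposition 6, $V=\Phi(N_{\mathbb C})$. Since $V$ is semisimple, $\Phi$ factors through $E_{\mathbb C}$. The kernel $K$ of $E_{\mathbb C}\to V$ is a direct summand, so $K=eE_{\mathbb C}$ for an idempotent $e\in B_{\mathbb C}$.

As $\bar\gamma$ generates $E_{\mathbb C}$, the vector $e\bar\gamma$ generates $K$. By Proposition 6, this vector lies in $\bar Z_{\mathbb C}$. Consequently
$$V\cong N_{\mathbb C}\big/\big(R_{\mathbb C}+\mathbb C[\Pi]\,Z_0\big),\qquad Z_0=\{\delta\in(Z\cap N)_{\mathbb C}:\Phi(\delta)=0\},\tag{4}$$
with $f$ corresponding to $\gamma$.

For $\delta\in(Z\cap N)_{\mathbb C}$, the series $\Phi(\delta)$ is a Laurent solution of the minimal operator of $f$. It vanishes if and only if $[t^k]\Phi(\delta)=0$ for the finitely many integer roots $k$ of the indicial polynomial at $0$. By Lemma 5, these are computable linear equations over $\mathbb K$.

The space $N=\mathbb Q[\Pi]\gamma$ is computable. So is $R$, which is $N$ multiplied by the kernel of the trace form on the image of $\mathbb Q[\Pi]$ in $\operatorname{End}(N)$. Every term of (4) is thus defined over $\mathbb K$ and computable. ∎

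We need one further consequence of Proposition 6, which holds for every diagonal.

**Lemma 7.** *If $V$ has a semisimple submodule $V_0$ such that $\Pi$ acts trivially on $V/V_0$, then $V$ is semisimple.*

*Proof.* The coinvariants of $N$ form a constant variation spanned by the image of $\gamma$, so they have weight zero. By strictness, $W_0N$ maps onto them. Therefore $V=V_0+\Phi(W_0N_{\mathbb C})$. The variation $W_0N$ is pure, so both summands are semisimple. ∎

## 4. Determining Asymptotics

Monodromy does not detect poles. We first use the hypothesis on the recurrence to isolate them in an explicit rational function.

### Step 1: Separate the Poles

Let $\mathcal G=\mathbb K((t))/\mathbb K[t,t^{-1}]$ be the space of sequences taken up to finitely many terms. It is a module over the ring of recurrence operators $\mathcal R=\mathbb K(\theta)\langle t,t^{-1}\rangle$. Every element of $\mathcal R$ has the form $q(\theta)^{-1}P$ with $P\in\mathcal D$. Let $a\in\mathcal G$ be the class of $f$. The hypothesis of Theorem 1 says that $\mathcal Ra$ is a semisimple $\mathcal R$-module.

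**Lemma 8.** *Under this hypothesis there exist a non-zero polynomial $p$ and an operator $P\in\mathcal D$ such that:*

1. *$p(\theta)f=g+h$, where $g=Pf$ and $h\in\mathbb K(t)$;*
2. *the minimal operator $L$ of $g$ is completely reducible;*
3. *every local solution of $L$ which is meromorphic at a point of $\mathbb C^*$ is holomorphic there.*

*Proof.* The $\mathcal D$-module $\mathcal Da$ is holonomic, so it has finite length. Let $S$ be the sum of its simple submodules.

We claim that $\mathcal RS=\mathcal Ra$. Otherwise $\mathcal RS$ has a non-zero complement. After clearing denominators, this complement meets $\mathcal Da$ in a non-zero $\mathcal D$-module. That module contains a simple submodule outside $S$, which is a contradiction. Thus $p(\theta)a\in S$ for some $p\neq0$.

Write $S=S_1\oplus S_2$, where $S_2$ is the $\mathbb K[t]$-torsion submodule. Correspondingly, write $p(\theta)a=a'+a''$. Choose $P$ with $a'=Pa$, and put $g=Pf$ and $h=p(\theta)f-g$. The class of $h$ is torsion, so $h$ is rational. This proves (1).

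Since $\mathbb K[t,t^{-1}]$ is a simple $\mathcal D$-module, there is an exact sequence
$$0\to A\to\mathcal Dg\to\mathcal Da'\to0,\qquad A=0\ \text{ or }\ A=\mathbb K[t,t^{-1}].$$
Here $\mathcal Da'$ is semisimple and torsion-free. Tensor with $\mathbb K(t)$ and take solutions. We find that the solution space of $L$ has a semisimple submodule with trivial monodromy on the quotient. As $g$ is a diagonal, Lemma 7 gives (2).

Suppose a solution of $L$ is meromorphic with a pole at $s\neq0$. Then $s\in\mathbb K$, and by linear algebra there is such a solution $y\in\mathbb K((t-s))$. The rule $g\mapsto y$ defines a $\mathcal D$-linear map on $\mathcal Dg$. If $A\neq0$, this map sends $1$ to a constant, so it sends $A$ into $\mathbb K[[t-s]]$. We obtain a non-zero map
$$\mathcal Da'\longrightarrow\mathbb K((t-s))/\mathbb K[[t-s]].$$
The target is torsion, whereas every quotient of a semisimple torsion-free module is torsion-free. This contradiction proves (3). ∎

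Conditions (1)–(3) are decidable for a given pair $(p,P)$. We can therefore find a pair by enumeration. Theorem 2 then applies to $g$. We may use the same set $\Sigma$, because $g$ is the diagonal of a function whose denominator is a power of $H$.

### Step 2: Test the Candidate Singularities

Let $s\in\Sigma$, and suppose $f$ is known to be holomorphic for $0<|t|<|s|$. Let $T_s$ be a loop which travels inside this punctured disk to a point near $s$, circles $s$, and returns.

**Lemma 9.** *For any $q\in\mathbb K[x]$, it is decidable whether $q(T_s)f$ is holomorphic at $s$.*

*Proof.* The operator $p(\theta)$ is non-singular at $s$. Thus $q(T_s)f$ is holomorphic there if and only if
$$p(\theta)\,q(T_s)f=q(T_s)g+q(1)h$$
is holomorphic there. We claim that this is equivalent to
$$(T_s-1)\,q(T_s)\,g=0\quad\text{and}\quad q(1)h\text{ has no pole at }s.\tag{5}$$

If the sum is holomorphic, then $q(T_s)g$ is single-valued near $s$. A single-valued solution of the Fuchsian operator $L$ is meromorphic, and hence holomorphic by Lemma 8(3). This proves both directions of the claim. The first condition in (5) is decidable by Theorem 2, and the second by inspection. ∎

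### Step 3: Transfer to Coefficients

*Proof of Theorem 1.* Apply Lemma 9 with $q=1$ to the points of $\Sigma$ in order of increasing modulus. Stop after the first modulus at which a singularity of $f$ occurs. This gives all dominant singularities. If none occurs, then $f$ is holomorphic on $\mathbb C^*$ with moderate growth at $0$ and $\infty$, so it is a Laurent polynomial. This proves (1).

Now let $s$ be a non-resonant dominant singularity, and let $\zeta_1,\dots,\zeta_l$ be the eigenvalues of $T_s$ on $V/V_s^{\rm hol}$. The corresponding eigenvectors are represented by computable local solutions $y_j$ with algebraic coefficients. They are of two kinds.

- If $\zeta_j\neq1$, then $y_j=(1-t/s)^{\beta}(1+\cdots)$ with $\beta\in\mathbb Q\setminus\mathbb Z$. Its contribution to the coefficients is asymptotic to $s^{-k}k^{-\beta-1}/\Gamma(-\beta)$.
- If $\zeta_j=1$, then $y_j=u\log(1-t/s)+v$, with $u$ holomorphic and $v$ meromorphic. Its contribution is asymptotic to $c\,s^{-k}k^{\alpha}$, with computable $c\in\mathbb K^*$ and $\alpha\in\mathbb Z$. This term comes from the pole of $v$ if there is one, and otherwise from the first non-zero term of $u$.

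The powers of $k$ for different $j$ are distinct modulo $\mathbb Z$.

Write $f\equiv\sum\lambda_jy_j$ modulo $V_s^{\rm hol}$. Then $\lambda_j=0$ exactly when $\prod_{i\neq j}(T_s-\zeta_i)f$ is holomorphic at $s$, which Lemma 9 decides. Among the indices with $\lambda_j\ne0$, exactly one gives the largest power of $k$. Its coefficient can be approximated by certified analytic continuation. Singularity analysis [13, Chapter VI] then gives (1). ∎

The hypothesis of Theorem 1 is used only to ensure that the search in Step 1 ends. On any input, an answer returned by the algorithm is correct.

## 5. Exact Leading Constants

To prove Theorem 3 we compare two invariant bilinear forms, one computed from the monodromy and one from the differential equation. The comparison is made first at the origin and then at $s$.

**Lemma 10.** *If $V$ is irreducible and $w$ is the largest integer with $\nu^wV\neq0$, then*
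$$\Phi\big((Z\cap N)_{\mathbb C}\big)=(\nu^wV)^{T_0}.$$

*Proof.* Since $B$ has weight zero, it preserves each $W_jE$. Each $W_jE$ is therefore a sum of isotypic components of $E$.

Let $j$ be minimal with $\Phi(W_jE_{\mathbb C})\ne0$. Then $\Phi$ kills the isotypic components outside $W_jE$. The projection onto $W_jE$ along these components lies in $B$, so it preserves $M_0$. It follows that $\Phi(M_0E_{\mathbb C})$ is the image of $M_0\operatorname{Gr}^W_jE_{\mathbb C}$ in $V$.

On $\operatorname{Gr}^W_jE$, the filtration $M$ is the monodromy filtration centred at $j$, and $M_{-1}=0$. Hence $\nu^{j+1}=0$ and $M_0=\operatorname{im}\nu^j$ there. So $\Phi(M_0E_{\mathbb C})=\nu^jV$ and $\nu^{j+1}V=0$. The first of these spaces contains $f\neq0$, so $j=w$.

Finally, take invariants under $T_0$, which has finite order on $M_0E$, and apply Proposition 6. ∎

*Proof of Theorem 3.* An invariant bilinear form on the irreducible module $V$ is unique up to a scalar, and is non-degenerate if it is non-zero. Theorem 2 gives such a form $Q$, with algebraic matrix in the model (4).

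Since the operator is Fuchsian, we can also compute such a form as
$$Q'(y,\tilde y)=\sum_{i,j}q_{ij}(t)\,y^{(i)}\tilde y^{(j)},\qquad q_{ij}\in\mathbb K(t),$$
by finding a rational solution of a differential system. The form $Q'$ takes computable algebraic values on two local solutions at the same point with algebraic coefficients. Write $Q'=\kappa Q$.

*Comparison at the origin.* By Lemma 10, we can solve $\nu^wv=f$ over $\mathbb K$ in the model (4). On local expansions at $0$ we have $\nu=2\pi i\,\partial/\partial\log t$. We can thus also find a local solution $v'$ with algebraic coefficients such that $(\partial/\partial\log t)^wv'=f$. Then $v'-(2\pi i)^wv\in\ker\nu^w$.

As $\nu$ is skew for $Q$, the space $\ker\nu^w$ is the orthogonal complement of $\nu^wV$. Therefore
$$Q'(x,v')=\kappa\,(2\pi i)^w\,Q(x,v)\qquad\text{for all }x\in\nu^wV.$$

The pairing $(x,\nu^wy)\mapsto Q(x,y)$ on $\nu^wV$ is non-degenerate and $T_0$-invariant. Since $T_0$ has finite order on this space, the pairing is also non-degenerate on the fixed part. By Lemma 10, some basis vector $\delta$ of $Z\cap N$ gives $x=\Phi(\delta)$ with $Q(x,v)\neq0$. We know both the coordinates of $x$ and its Laurent expansion. Hence $\kappa$ is a computable element of $\mathbb K^*\pi^{-w}$.

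*Comparison at $s$.* By hypothesis, $T_s-1$ has rank one and kernel $V_s^{\rm hol}$. Write $f\equiv\lambda y$ modulo this kernel, with $y$ as in the proof of Theorem 1. The form $Q(\,\cdot\,,(T_s-1)\,\cdot\,)$ descends to a non-degenerate form on the line $V/V_s^{\rm hol}$. Thus
$$\lambda^2\,Q'\big(y,(T_s-1)y\big)=\kappa\,Q\big(f,(T_s-1)f\big)\neq0.\tag{6}$$

Since $T_s$ preserves $Q$, we have $\det T_s=\pm1$.

If $\det T_s=-1$, then $y$ has exponent $\beta\in\frac12+\mathbb Z$ and $(T_s-1)y=-2y$. Equation (6) gives $\lambda^2\in\mathbb K^*\pi^{-w}$. Here $C_s=\lambda/\Gamma(-\beta)$, and $\Gamma(-\beta)\in\mathbb Q^*\sqrt\pi$.

If $\det T_s=1$, then $y=u\log(1-t/s)+\cdots$ and $(T_s-1)y=2\pi i\,u$. Equation (6) gives $\lambda^2\in\mathbb K^*\pi^{-w-1}$. Here $C_s$ is a computable algebraic multiple of $\lambda$.

In both cases $C_s^2\pi^{w+1}$ is a computable non-zero algebraic number. A numerical approximation of $C_s$ selects the square root. ∎

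**Example 11.** We check (6) on $a_k=\binom{2k}{k}^2$, whose generating function satisfies
$$t(1-16t)f''+(1-32t)f'-4f=0.$$
Here $w=1$, $s=1/16$, and $Q'$ is $t(1-16t)$ times the Wronskian. Take $v'=f\log t+8t+\cdots$ and $v=v'/(2\pi i)$. The classical monodromy of the elliptic integrals is integral in the basis $(f,v)$, with $(T_s-1)f=-4v$.

Normalize $Q$ by $Q(f,v)=1$. As $Q'(f,v')=1$, we get $\kappa=1/(2\pi i)$. If $u(s)=1$, then $Q'(y,u)=1$, and (6) reads
$$2\pi i\,\lambda^2=-\frac4{2\pi i}.$$
Thus $\lambda^2=\pi^{-2}$, in agreement with $a_k\sim16^k/(\pi k)$.

## 6. A Tolerance for Numerical Zero Tests

Resolution and triangulation are expensive. In a common special case they can be replaced by numerical work on the differential equation, at a precision known in advance. The idea of bounding integral traces by the Hodge metric is due to Deligne [10].

**Proposition 12.** *Let $f=\Delta(G/H)$ with $\deg H\leq d$. Suppose its minimal operator is irreducible of order $r$ and has a singular point in $\mathbb C^*$. Let $U'$ be the complement in $\mathbb C^*$ of its singular points. Let $u=\sum c_jg_j$ be an integer combination of loops of hyperbolic length at most $\ell$ in $U'$. Then either $\operatorname{tr}_V(u)=0$ or*
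$$|\operatorname{tr}_V(u)|\geq\Big(r\,e^{r^{3/2}\ell}\sum_j|c_j|\Big)^{-D},\qquad D=(2n+2d)^{2n+2}.$$

*Proof.* The fibre $X_t$ is defined in $\mathbb C^{n+1}$ by $\phi=t$ and $yH=1$. Milnor's bound [21] therefore gives $\dim\mathcal H\le D$.

The module $V$ is a composition factor of $\mathcal H_{\mathbb C}$, and $\Pi$ preserves a lattice in $\mathcal H$. Thus $\operatorname{tr}_V(u)$ is an algebraic integer of degree at most $D$. Its conjugates are the traces of $u$ on the Galois conjugates of $V$.

Each conjugate of $V$ is a summand of $\operatorname{Gr}^W\mathcal H_{\mathbb C}$, so it underlies a polarized complex variation of Hodge structure [10]. This extends to $U'$, since the local monodromy at the missing points is trivial.

By the Ahlfors lemma estimate [22], the Higgs field has norm at most $c_r=\frac12\binom{r+1}3^{1/2}$ for the hyperbolic metric. Along a path of length $\ell$, the Hodge norm of a flat section therefore changes by a factor of at most $e^{2c_r\ell}\le e^{r^{3/2}\ell}$. This bounds all eigenvalues of the $g_j$, so every conjugate of the trace has modulus at most $re^{r^{3/2}\ell}\sum|c_j|$. A non-zero algebraic integer has norm at least one in absolute value, which gives the result. ∎

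Suppose in addition that $f$ is, up to scaling, the only Laurent solution at $0$. Then $T_0$ has a single Jordan block with eigenvalue $1$. Let $\mu$ be the minimal polynomial of $T_0$ on $V$ over $\mathbb Q$, and put $\mu_1(x)=\mu(x)/(x-1)\in\mathbb Z[x]$. The image of $\mu_1(T_0)$ is $\mathbb Cf$.

By Burnside's theorem there are loops $g_1,\dots,g_{r^2}$ whose matrices form a basis of $\operatorname{End}(V)$, and this can be certified numerically. Then $T_sf=f$ if and only if
$$\operatorname{tr}_V\big(g_j(T_s-1)\mu_1(T_0)\big)=0\quad\text{for all }j.$$
Proposition 12 specifies a precision sufficient to decide these equalities.

## 7. Genericity Results

By Bertini's theorem, the following hypothesis on $H$ holds generically in each degree. It imposes no condition on critical points.

**Proposition 13.** *Let $G$ and $H$ be polynomials with $\deg G<\deg H$, where $H$ is square-free and $H(\mathbf 0)\neq0$. Suppose the projective closure $\overline{\mathcal V}$ of $\{H=0\}$ is smooth and forms a normal crossing divisor with the $n+1$ coordinate hyperplanes. Then the diagonal sequence of $G/H$ has a completely reducible minimal recurrence.*

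*Proof.* We may work over $\mathbb C$. Let $\mathcal V=\overline{\mathcal V}\cap(\mathbb C^*)^n$. Let $\mathcal M$ be the quotient of
$$\mathbb C[\mathbf z^{\pm1},1/H]\big/\mathbb C[\mathbf z^{\pm1}]$$
by the images of the operators $z_i\partial_i-z_j\partial_j$. The diagonal induces a $\mathcal D$-linear map $\mathcal M\to\mathcal G$. The residue identifies $\mathcal M$ with the zeroth $\mathcal D$-module direct image of $\mathcal O_{\mathcal V}$ under $\phi$. Under this identification, $F$ corresponds to the form $\eta=\operatorname{Res}\Omega$.

Let $D_1,\dots,D_n$ be the coordinate divisors on $\overline{\mathcal V}$, and $D_0$ the divisor at infinity. The form $\eta$ is logarithmic along their union. As a logarithmic form it vanishes along $D_0$, because $\deg G<\deg H$. Moreover
$$\operatorname{div}\phi=D_1+\dots+D_n-nD_0.$$

Resolve the indeterminacy of $\phi$ on $\overline{\mathcal V}$, and let $Y$ be the part lying over $\mathbb C^*$. A prime divisor in $Y\setminus\mathcal V$ maps into some $D_j$. Since $\phi$ has order zero along it, it must map into $D_0$. Hence $\eta$ is regular on $Y$.

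The class of $F$ in $\mathcal M$ therefore comes from the direct image of $\mathcal O_Y$ under the projective map $Y\to\mathbb C^*$. This direct image is semisimple by the decomposition theorem [23]. Its subquotient $\mathcal Da$ is semisimple, and so is the localization $\mathcal Ra$. ∎

## 8. Conclusion

For diagonals with completely reducible recurrences, exponential growth and the non-resonant connection problem are decidable in any number of variables. We have not implemented the algorithms of Theorems 1–3 and give no complexity bound for them. Extending the tolerance of Section 6 to the full setting of Theorem 2 would be a natural route to a practical method.

Two cases of the question in [18] lie beyond our argument. At a resonant singularity, the monodromy need not determine the exact power of $k$. For recurrences which are not completely reducible, even exponential growth involves special values. Indeed, let $f$ be a diagonal, $x\neq0$ an algebraic point inside its disk of convergence, and $c$ an algebraic number. Then
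$$\frac{f(t)-c}{1-t/x}$$
is a diagonal, and it has exponential growth $1/|x|$ if and only if $f(x)\neq c$. Any algorithm for all diagonals must therefore decide such identities between periods.

## References

1. Y. Baryshnikov, S. Melczer and R. Pemantle. Stationary points at infinity for analytic combinatorics. *Found. Comput. Math.* 22 (2022).
2. Y. Baryshnikov, S. Melczer and R. Pemantle. Asymptotics of multivariate sequences in the presence of a lacuna. arXiv:1905.04174.
3. S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. 2nd ed., Springer, 2006.
4. E. Bierstone and P. Milman. Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. *Invent. Math.* 128 (1997).
5. A. Bostan, P. Lairez and B. Salvy. Multiple binomial sums. *J. Symbolic Comput.* 80 (2017).
6. A. Bostan, T. Rivoal and B. Salvy. Minimization of differential equations and algebraic values of E-functions. *Math. Comp.* 93 (2024).
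7. G. Christol. Globally bounded solutions of differential equations. *Lecture Notes in Math.* 1434 (1990).
8. P. Deligne. Théorie de Hodge II. *Publ. Math. IHÉS* 40 (1971).
9. P. Deligne. Intégration sur un cycle évanescent. *Invent. Math.* 76 (1984).
10. P. Deligne. Un théorème de finitude pour la monodromie. *Progr. Math.* 67 (1987).
11. T. DeVries, J. van der Hoeven and R. Pemantle. Automatic asymptotics for coefficients of smooth, bivariate rational functions. *Online J. Anal. Comb.* 6 (2011).
12. C. van Enckevort and D. van Straten. Monodromy calculations of fourth order equations of Calabi–Yau type. arXiv:math/0412539.
13. P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
14. A. Harder and J. Kramer-Miller. The diagonal and Hadamard grade of hypergeometric functions. arXiv:2504.10354.
15. M. Kashiwara. A study of variation of mixed Hodge structure. *Publ. RIMS* 22 (1986).
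16. G. Kenison, O. Klurman, E. Lefaucheux, F. Luca, P. Moree, J. Ouaknine, M. Whiteland and J. Worrell. On positivity and minimality for second-order holonomic sequences. arXiv:2007.12282.
17. P. Lairez. Computing periods of rational integrals. *Math. Comp.* 85 (2016).
18. S. Melczer. *Analytic Combinatorics in Several Variables: Effective Asymptotics and Lattice Path Enumeration*. PhD thesis, 2017. arXiv:1709.05051.
19. S. Melczer and B. Salvy. Effective coefficient asymptotics of multivariate rational functions via semi-numerical algorithms for polynomial systems. *J. Symbolic Comput.* 103 (2021).
20. M. Mezzarobba. Rigorous multiple-precision evaluation of D-finite functions in SageMath. arXiv:1607.01967.
21. J. Milnor. On the Betti numbers of real varieties. *Proc. Amer. Math. Soc.* 15 (1964).
22. C. Sabbah and C. Schnell. Degenerating complex variations of Hodge structure in dimension one. arXiv:2206.08166.
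23. M. Saito. Mixed Hodge modules. *Publ. RIMS* 26 (1990).
24. E. C. Sertöz, J. Ouaknine and J. Worrell. Computing transcendence and linear relations of 1-periods. arXiv:2505.20397.
25. M. F. Singer. Testing reducibility of linear differential operators: a group theoretic perspective. *Appl. Algebra Engrg. Comm. Comput.* 7 (1996).
26. J. Steenbrink and S. Zucker. Variation of mixed Hodge structure I. *Invent. Math.* 80 (1985).
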